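\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Li}{L_2^{\uparrow}}
\newcommand{\FC}{\mathcal{FC}}
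\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\title[Uniqueness and sharp existence for the CFWD]{Uniqueness and Sharp Existence for the Coalescing-Fragmentating Wasserstein Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the reversible coalescing-fragmentating Wasserstein dynamics of Konarovskyi and von Renesse exists exactly when the distribution function $H$ of its interaction potential satisfies $\int\sqrt{H(1-H)}\,dx<\infty$. It then has infinite life time and is characterized by its stochastic differential equation. Weak uniqueness is proved on an explicit invariant set of initial states, which contains all finite particle configurations, has exceptional complement and is entered instantly by every solution. This confirms Konarovskyi's uniqueness conjecture for these states and identifies the Dirichlet form construction with the particle construction. For arbitrary initial states the conjecture remains open.
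\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Motivation}
The coalescing-fragmentating Wasserstein dynamics (CFWD) belongs to a line of work, begun by von Renesse and Sturm \cite{vRS}, on diffusions of probability measures whose short time behaviour is governed by the quadratic Wasserstein distance $d_{\mathcal W}$. The quantile function $X_t$ of its state $\mu_t$ follows the equation
\begin{equation}\label{sde}
dX_t=\pr_{X_t}dW_t+\tfrac12(\xi-\pr_{X_t}\xi)\,dt,\qquad X_0=g,
\end{equation}
in the cone $\Li$ of non decreasing functions in $L_2=L_2(0,1)$. Here $W$ is a cylindrical Wiener process, $\pr_g$ is the orthogonal projection onto the space $L_2(g)$ of $\sigma(g)$-measurable functions, and the interaction potential $\xi\in\Li$ is a parameter. For constant $\xi$ this is the equation of the modified massive Arratia flow \cite{K17,KR19}. For two particles it reduces to sticky Brownian motion, which is unique in law but has no strong solution \cite{EP}.

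For bounded $\xi$, Konarovskyi and von Renesse \cite{KR} found a reversible measure and constructed a solution from a Dirichlet form. Their process is defined for quasi-every starting point and up to a life time, which they show to be infinite if $\xi$ is constant near $0$ and $1$. Konarovskyi \cite{K23} then obtained global weak solutions for bounded $\xi$ and $g\in L_{2+\delta}$, as subsequential limits of finite systems. He left open whether the first process is always global and whether the two constructions agree, and he conjectured that \eqref{sde} has a unique weak solution.

Uniqueness is known for finite systems of sticky Brownian motions without mass \cite{HW} and for massive particles which never meet \cite{DS}. In \eqref{sde}, however, the number of particles is infinite on a dense set of times as soon as $\xi$ takes infinitely many values \cite{K20}. Thus stopping does not reduce the problem to finite dimensions, even if the system starts from a single particle. For such $\xi$ we know of no earlier uniqueness result for any initial state.

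\subsection{Heuristic description of the argument}
We look at the gaps between particles, that is, at the atoms of the measure $dX_t(q)$ on $(0,1)$. After multiplication by $\sqrt{q(1-q)}$, each open gap diffuses at rate at least one, different gaps are negatively correlated, and new gaps are fed at rate at most $\frac12\sqrt{q(1-q)}\,d\xi(q)$. This suggests both the right integrability condition and a Poisson bound for the number of particles.

For uniqueness we regard fragmentation as a perturbation of pure coalescence, in the spirit of the resolvent method of Stroock and Varadhan \cite{SV}. The perturbation is a derivative in the direction which opens a new gap. On states with $k$ gaps, the coalescing resolvent turns out to be Lipschitz with a constant of order $3^k$, uniformly in the masses. This leads to approximate solutions of the full resolvent equation with Lipschitz constants of order $9^k$. The Poisson bound makes this loss integrable along every solution.

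\subsection{Rigorous statement of main results}
We identify $\rho\in\mathcal P_2(\R)$ with its quantile function $g_\rho\in\Li$, so that $d_{\mathcal W}$ becomes the $L_2$-distance. The number of values of $g$ is denoted by $\sharp g$. For $g\in\Li$ we set
\[
\omega(q)=\sqrt{q(1-q)},\qquad \kappa_g(dq)=\omega(q)\,dg(q),\qquad J(g)=\kappa_g((0,1)).
\]
If $H$ is the distribution function of $\rho$, then $J(g_\rho)=\int_\R\sqrt{H(1-H)}\,dx$. This functional is familiar from the central limit theorem for empirical measures \cite{BGM}. Taking complements in $(0,1)$, let
\[
r_n(g)=\inf_{|V|\le n}\kappa_g(V^c),\qquad
\G=\Big\{g\in\Li:\ \liminf_{n\to\infty}10^n r_n(g)=0\Big\}.
\]
The Borel set $\G$ contains the set $\St$ of all non decreasing step functions.

We next recall the objects of \cite{KR}. Let $\Li(\xi)=\Li\cap L_2(\xi)$. For $V=\{q_1<\dots<q_k\}\subset(0,1)$ put $q_0=0$, $q_{k+1}=1$, and let $\lambda_V$ be the image of the Lebesgue measure on $\{x_0<\dots<x_k\}$ under $x\mapsto\sum_ix_i\I_{[q_i,q_{i+1})}$. Then
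\[
\Xi=\sum_{k=0}^\infty\int_{q_1<\dots<q_k}\prod_{i=0}^k(q_{i+1}-q_i)\,\lambda_V\,d\xi(q_1)\cdots d\xi(q_k).
\]
The algebra $\FC$ is spanned by the functions $u(\langle g,h_1\rangle,\dots,\langle g,h_m\rangle)\varphi(\|g\|_2^2)$ with $u\in C_b^\infty(\R^m)$, $\varphi\in C_0^\infty(\R)$ and $h_i\in L_2$. For $U\in\FC$ let
\[
\D U(g)=\pr_g\nabla U(g),\qquad \e(U,U)=\frac12\int\|\D U\|_2^2\,d\Xi .
\]
Finally, $B_R$ is the open ball of radius $R$ around $0$.

\begin{theorem}\label{main}
Let $\eta\in\mathcal P_2(\R)$ and $\xi=g_\eta$. If $J(\xi)<\infty$, then $\Xi$ is finite on balls, $\supp\Xi=\Li(\xi)$, and $(\e,\FC)$ is closable on $L_2(\Xi)$. Its closure is a local, quasi-regular and conservative Dirichlet form, for which $\Li(\xi)\setminus\G$ is exceptional. The associated diffusion has a version $X_t=g_{\mu_t}$, $t\ge0$, which starts from every $g\in\G\cap\Li(\xi)$, never leaves this set, and has the following properties.
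\begin{enumerate}
\item[i)] For every $t>0$ the number $\sharp X_t$ of points in $\supp\mu_t$ has finite exponential moments of all orders.
\item[ii)] For $f\in C_0^\infty(\R)$ the process
$\langle f,\mu_t\rangle-\frac12\int_0^t\sum_{x\in\supp\mu_s}f''(x)\,ds$
is a martingale with quadratic variation $\int_0^t\langle(f')^2,\mu_s\rangle ds$.
\item[iii)] $X$ is a weak solution to \eqref{sde}, and every weak solution started from $g$ has the same law.
\item[iv)] For all Borel sets $A,B$ of finite positive measure
\[
\lim_{t\to0}t\ln\int_A\p_g\{X_t\in B\}\,\Xi(dg)=-\frac{d_{\mathcal W}^2(A,B)}2,
\]
where $d_{\mathcal W}(A,B)$ is the $\Xi\otimes\Xi$-essential infimum of $d_{\mathcal W}$ on $A\times B$.
\end{enumerate}
If $J(\xi)=\infty$, then $\Xi(B_R)=\infty$ for all $R>0$, and \eqref{sde} has no solution from any starting point, not even up to a positive stopping time.
\end{theorem}

The main ingredient is the following result on the equation itself, in which $g$ need not belong to $\Li(\xi)$.

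\begin{theorem}\label{main2}
Let $g,\xi\in\Li$.
\begin{enumerate}
\item[a)] Equation \eqref{sde} has a weak solution if and only if $J(g)+J(\xi)<\infty$.
\end{enumerate}
Assume now that $J(\xi)<\infty$.
\begin{enumerate}
\item[b)] Every solution satisfies $\p\{X_t\in\G\text{ for all }t>0\}=1$ and
\[
\E z^{\sharp X_t-1}\le\exp\Big((z-1)\big(J(g)t^{-1/2}+J(\xi)t^{1/2}\big)\Big),\qquad z\ge1,\ t>0.
\]
\item[c)] For every $g\in\G$ the solution is unique in law. These laws form a strong Markov family on $\G$.
\item[d)] For each $R>0$ uniqueness holds for all $g$ in a dense $G_\delta$-subset of $\{g\in\Li:|g|\le R\}$, equipped with the $L_2$-distance.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[1)] Compared with \cite[Theorem~1.1]{KR}, compact support of $\eta$ is replaced by a necessary and sufficient condition, the life time is infinite, the admissible starting points are explicit, and the equation determines the process. The openness assumption in iv) is also removed.
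\item[2)] A moment of $\eta$ of any order greater than $2$ implies $J(\xi)<\infty$. The second moment does not, as tails of order $x^{-2}(\ln x)^{-2}$ show.
\item[3)] By iii), the processes of \cite{KR} and \cite{K23} coincide for quasi-every starting point. (The potential in \cite{K23} is our $\xi/2$.) The theorem also covers the example simulated in \cite{KR}, where $\xi(u)=u$ and $\mu_0=\delta_0$.
\item[4)] We do not prove the conjecture of \cite{K23} for every initial state. For instance, $g(u)=u$ is not covered by c), even for constant $\xi$. By b) and c), all solutions are Markov on $(0,\infty)$ with one and the same transition function. What remains open is the uniqueness of the entrance law at a general $g\notin\G$.
\end{enumerate}
\end{remark}

The \textit{plan of the paper} is the following. Section~\ref{s:prel} introduces gap coordinates. Section~\ref{s:fin} treats the finite coalescing system and the approximate resolvent equation. In Section~\ref{s:gap} we estimate the gaps of an arbitrary solution. Existence and uniqueness are proved in Sections~\ref{s:ex} and~\ref{s:un}. Section~\ref{s:df} deals with the Dirichlet form, and in Section~\ref{s:proc} we identify its process.

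\section{Preliminaries}\label{s:prel}

Elements of $\Li$ are taken right continuous, and $\bar g=\langle g,1\rangle$. The space $L_2(g)$ consists of the functions which are a.e.\ constant on each interval of constancy of $g$. The operator $\pr_g$ preserves $\Li$ and has trace $\sharp g$, see \cite{K23}.

\begin{definition}
A (weak) \textit{solution} with data $(g,\xi)$ is a continuous adapted $\Li$-valued process with $X_0=g$ such that for each $h\in L_2$
\[
M_t^h=\langle X_t-g,h\rangle-\frac12\int_0^t\langle\xi-\pr_{X_s}\xi,h\rangle ds
\]
is a local martingale with quadratic variation $\int_0^t\|\pr_{X_s}h\|_2^2ds$. For a solution \textit{up to a stopping time} this is required of the stopped processes.
\end{definition}

As usual, $M^h_t=\int_0^t\langle\pr_{X_s}h,dW_s\rangle$ on an extended probability space. The drift and the diffusion rate of $\langle X,h\rangle$ are bounded. Hence $M^h$ is a martingale and
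\begin{equation}\label{bdg}
\E\sup_{s\le t}\langle X_s-g,h\rangle^4\le C_{h,\xi,T}\,t^2,\qquad t\le T.
\end{equation}
It is enough to test countably many $h$. Therefore, given the past at a finite stopping time $\tau$, the conditional law of $X_{\tau+\cdot}$ is a.s.\ the law of a solution with data $(X_\tau,\xi)$. The additional requirement $\E\|X_t\|_2^2<\infty$ of \cite{K23} is automatic, since $\int_0^t\E\sharp X_s\,ds<\infty$ by Theorem~\ref{main2}~b).

The vectors $e_q=(\I_{[q,1)}-(1-q))/\omega(q)$ have mean zero and norm one. If $J(g)<\infty$, then
\begin{equation}\label{repr}
g=\bar g+\int e_q\,\kappa_g(dq),\qquad \|g\|_2\le|\bar g|+J(g).
\end{equation}
For finite $V\subset(0,1)$ let $H_V\subset L_2$ be the Euclidean space of all $g=\bar g+\sum_{q\in V}y_q(g)e_q$, and let $\pr_V$ be the orthogonal projection onto it. The conditions $y_q\ge0$, $q\in V$, define a closed cone $\St_V\subset H_V$ with interior $\St_V^\circ$. Each $g\in\St$ lies in $\St^\circ_{V(g)}$, where $V(g)$ is its set of jumps. On $\St_V$ we use the distance
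\[
\dd(g,g')=|\bar g-\bar g'|+\sum_{q\in V}|y_q(g)-y_q(g')|.
\]

For a function $\varphi$ on $(0,1)$ let $\varphi^V$ be the linear interpolation of its values on $V$ and of the value $0$ at $0$ and $1$. We have $\int\varphi\,dg=-\langle\varphi',g\rangle$ for $g\in\Li$ and Lipschitz $\varphi$ vanishing at $0$ and $1$. Since $(\varphi^V)'\in H_V$, it follows for arbitrary $\varphi$ that
\begin{equation}\label{sweep}
\int\varphi\,d(\pr_Vg)=\int\varphi^V\,dg.
\end{equation}

\begin{lemma}\label{l:proj}
Let $J(g)<\infty$ and let $V'\subset V$ be finite.
\begin{enumerate}
\item[(i)] The numbers $y_q(\pr_Vg)-\kappa_g(\{q\})$, $q\in V$, are non negative, and their sum is at most $\kappa_g(V^c)$. In particular $J(\pr_Vg)\le J(g)$.
\item[(ii)] $\dd(\pr_Vg,\pr_{V'}g)\le2\kappa_g((V')^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sweep}, $y_q(\pr_Vg)=\int(\omega\I_{\{q\}})^Vdg$. The integrands are non negative and add up to $\omega^V$, and $\omega^V\le\omega$ by concavity. This gives (i). Applying (i) to $f=\pr_Vg$ and $V'$, we get $\dd(f,\pr_{V'}f)\le2\kappa_f(V\setminus V')$. Again by (i), $\kappa_f(V\setminus V')\le\kappa_g(V\setminus V')+\kappa_g(V^c)$.
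\end{proof}

For $g\in\St$ we write $\nabla_g\varphi=(\varphi^{V(g)})'$. This equals $\pr_g\varphi'$ if $\varphi$ is Lipschitz and vanishes at $0$ and $1$. For $g\notin\St$ we set $\nabla_g\varphi=0$.

\begin{lemma}\label{l:cov}
Let $g\in\St$ and let $A,A'\subset(0,1)$ be disjoint Borel sets. Then
\[
\langle\nabla_g(\omega\I_A),\nabla_g(\omega\I_{A'})\rangle\le0,\qquad
\|\nabla_g(\omega\I_A)\|_2^2\ge\I_{\{\kappa_g(A)>0\}}.
\]
\end{lemma}

\begin{proof}
If $\varphi,\psi\ge0$ and $\varphi\psi=0$, then $(\varphi(q)-\varphi(p))(\psi(q)-\psi(p))\le0$ for all $p,q$. This proves the first inequality. The second holds because a Lipschitz function vanishing at $0$ and $1$ satisfies $\|\varphi'\|_2^2\ge\varphi(q)^2(\frac1q+\frac1{1-q})=\varphi(q)^2/\omega(q)^2$ for every $q$.
\end{proof}

Whenever $J(\xi)<\infty$, we write $\nu=\frac12\kappa_\xi$ and $a=\nu((0,1))$.

\section{Finite system of coalescing particles}\label{s:fin}

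\subsection{Lipschitz estimate for the resolvent}
The coalescing system is the Markov process on $\St$ which moves in $\St^\circ_V$ as a standard Brownian motion of $H_V$ until it hits the boundary, and then continues in the same way in the face it has reached. Let $R_\lambda$ be its resolvent and $u=R_\lambda f$, with $f$ bounded and Borel. Let $g\in\St_V^\circ$, and let $w$ be a standard Brownian motion in $H_V$, with respect to any filtration, with $w_0=0$. By the strong Markov property,
\begin{equation}\label{dynkin}
u(g)=\E\Big[\int_0^\tau e^{-\lambda t}f(g+w_t)dt+e^{-\lambda\tau}u(g+w_\tau)\Big]
\end{equation}
for each stopping time $\tau$ not exceeding the exit time of $g+w$ from $\St_V^\circ$.

We set $\|f\|_{(k)}=\sup\{|f(g)|:|V(g)|\le k\}$. By $\Lambda_k(u)$ we denote the supremum over $|V|\le k$ of the Lipschitz constants of $u$ on $(\St_V,\dd)$.

\begin{proposition}\label{p:lip}
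For all $\lambda>0$ and $k\ge0$ we have $\Lambda_k(R_\lambda f)\le5\cdot3^k\lambda^{-1/2}\|f\|_{(k)}$.
\end{proposition}

\begin{proof}
Put $u=R_\lambda f$ and $F=\lambda^{-1/2}\|f\|_{(k)}$, and fix $V$ with $|V|=j\le k$. Let $\tilde u$ be the $\lambda$-resolvent of free Brownian motion in $H_V$, applied to $f\I_{\St_V^\circ}$. The heat semigroup maps functions bounded by one to $\sqrt{2/(\pi t)}$-Lipschitz functions, so $\tilde u$ is $\sqrt2F$-Lipschitz for $\|\cdot\|_2$. In particular $\Lambda_0(u)\le2F$. Let now $j\ge1$ and suppose that $\Lambda=\Lambda_{j-1}(u)$ is finite.

\textit{Step I.} Fix $q\in V$ and let $\pi=\pr_{V\setminus\{q\}}$. We claim that
\begin{equation}\label{normal}
|u(g)-u(\pi g)|\le(2\Lambda+3F)\,y_q(g),\qquad g\in\St_V.
\end{equation}
This is trivial if $y_q(g)=0$. If $y_p(g)=0$ for some $p\ne q$, put $g'=g-y_q(g)e_q$. Then $g,g'\in\St_{V\setminus\{p\}}$ and $g',\pi g\in\St_{V\setminus\{q\}}$. Both pairs are at distance at most $y_q(g)$, by Lemma~\ref{l:proj}. So on the boundary of $\St_V$ the bound holds with constant $2\Lambda$.

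Let $g\in\St_V^\circ$ and let $\tau$ be the exit time of $g+w$. By Lemma~\ref{l:proj}, the Brownian motion $\pi(g+w)$ stays in $\St^\circ_{V\setminus\{q\}}$ before $\tau$. Thus \eqref{dynkin} applies to $g$ and $\pi g$ with the same $\tau$, and
\[
|u(g)-u(\pi g)|\le2\|f\|_{(k)}\frac{1-\E e^{-\lambda\tau}}\lambda+2\Lambda\,\E y_q(g+w_\tau).
\]
Since $y_q(e_q)=\|e_q\|_2=1$, the process $y_q(g+w)$ is a Brownian motion of rate at least one, and it is positive before $\tau$. Hence $\E y_q(g+w_\tau)\le y_q(g)$ and $1-\E e^{-\lambda\tau}\le\sqrt{2\lambda}\,y_q(g)$. This proves \eqref{normal}.

\textit{Step II.} Let $y>0$, and let $v$ be the constant function $1$ or one of the $e_q$, $q\in V$. For $g$ on the boundary of $\St_V$ we have
\begin{equation}\label{bdry}
|u(g+yv)-u(g)|\le(3\Lambda+3F)y.
\end{equation}
Indeed, either both points lie in a common proper face, or $v=e_q$ and $y_q(g)=0$. In the latter case we use \eqref{normal} at $g+ye_q$ together with $\dd(\pi(g+ye_q),g)\le y$.

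For $g\in\St_V^\circ$ the process $g+yv+w$ does not exit before $\tau$. By \eqref{dynkin} and its analogue for $\tilde u$, the identity $(u-\tilde u)(x)=\E e^{-\lambda\tau}(u-\tilde u)(x+w_\tau)$ holds for $x=g$ and for $x=g+yv$. Subtracting and using \eqref{bdry}, we obtain
\[
|u(g+yv)-u(g)|\le(3\Lambda+3F+2\sqrt2F)y.
\]
Changing one coordinate at a time gives $\Lambda_j(u)\le3\Lambda_{j-1}(u)+6F$. Consequently $\Lambda_k(u)+3F\le3^k\cdot5F$.
\end{proof}

For $g\in\St_V^\circ$ and $q\notin V$ let $n_q=e_q-\pr_Ve_q$. This is an inner normal to the face $\St_V$ of $\St_{V\cup\{q\}}$. Its coordinate $y_q$ equals one, and its other coordinates are non positive with sum at least $-1$.

\begin{lemma}\label{l:normal}
Let $g\in\St_V^\circ$, $|V|=k$, $q\notin V$ and $u=R_\lambda f$. There is a number $\partial_qu(g)$ such that
\[
\Big|\frac{u(g'+yn_q)-u(g')}y-\partial_qu(g)\Big|\le C\|f\|_{(k+1)}\big(y+\|g'-g\|_2\big)^{1/2}
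\]
for $g'\in H_V$ and $y>0$ with $y+\|g'-g\|_2\le c$. The constants $c,C>0$ depend only on $g$, $q$ and $\lambda$.
\end{lemma}

\begin{proof}
As seen above, $u-\tilde u$ is $\lambda$-harmonic. So $(\lambda-\frac12\Delta)u=f$ in the sense of distributions on each open cone. Consider $v(g'+yn_q)=u(g'+yn_q)-u(g')$ on a small closed half ball of $\St_{V\cup\{q\}}$ centred at $g$. This function is continuous, vanishes on the flat part of the boundary, and satisfies $|v|+|\Delta v|\le C\|f\|_{(k+1)}$. The Newtonian potential of the odd extension of $\Delta v$ is odd and has $C^{1,1/2}$-norm at most $C\|f\|_{(k+1)}$ on the ball. Its difference with $v$ extends harmonically by Schwarz reflection. Hence $v$ satisfies the same bound on a smaller half ball, and the claim follows.
\end{proof}

\subsection{Approximate resolvent equation}
Let $J(\xi)<\infty$. By \eqref{repr}, the drift in \eqref{sde} at $g\in\St_V^\circ$ is $\int_{V^c}n_q\,\nu(dq)$. Accordingly, for such $g$ we define
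\begin{align*}
\A u(g)&=\int_{V^c}\partial_qu(g)\,\nu(dq),\\
\A_\eps u(g)&=\theta\Big(\min_{p\in V}\frac{y_p(g)}\eps\Big)\int_{V^c}\frac{u(g+\eps n_q)-u(g)}\eps\,\nu(dq),
\end{align*}
where $\theta(x)=\min(1,(x-1)^+)$ and $\min\emptyset=\infty$. The cut-off ensures that only values of $u$ on $\St$ occur. Both $\|\A u\|_{(k)}$ and $\|\A_\eps u\|_{(k)}$ are at most $2a\Lambda_{k+1}(u)$.

\begin{proposition}\label{p:res}
Let $\lambda>0$, and let $f$ be continuous on $\Li$ with $|f|\le1$. For each $\eps>0$ there is a Borel function $u_\eps$ on $\St$ with $|u_\eps|\le1/\lambda$ and
\[
u_\eps=R_\lambda f_\eps,\qquad f_\eps:=f+\A_\eps u_\eps .
\]
The function $f_\eps$ is bounded, and continuous on each $\St_V^\circ$. With $C$ depending only on $\lambda$ and $a$,
\begin{equation}\label{nine}
\Lambda_k(u_\eps)+\|f_\eps\|_{(k)}+\|\A u_\eps\|_{(k)}\le C9^k,\qquad k\ge0.
\end{equation}
Moreover, $\A u_\eps-\A_\eps u_\eps\to0$ pointwise on $\St$ as $\eps\to0$.
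\end{proposition}

\begin{proof}
Let $c=a/\eps$. The operator $\A_\eps+c$ is a positive kernel of mass $c$. So $u\mapsto R_{\lambda+c}(f+(\A_\eps+c)u)$ is a contraction in the supremum norm, and its fixed point $u_\eps$ is bounded by $1/\lambda$. The resolvent identity yields
\[
u_\eps=R_\alpha\big(f+\A_\eps u_\eps+(\alpha-\lambda)u_\eps\big),\qquad\alpha\ge\lambda.
\]
Write $\Lambda_k=\Lambda_k(u_\eps)$. For $\alpha=\lambda$, Proposition~\ref{p:lip} gives $\Lambda_k\le C_\eps3^k$, and the continuity of $f_\eps$ follows by dominated convergence. For $\sqrt\alpha=3^k(\sqrt\lambda+180a)$ the same proposition gives
\[
\Lambda_k\le5\cdot3^k\alpha^{-1/2}\Big(\frac\alpha\lambda+2a\Lambda_{k+1}\Big)\le C9^k+\frac{\Lambda_{k+1}}{18}.
\]
We iterate this inequality. Since $18^{-j}\Lambda_{k+j}\to0$ as $j\to\infty$, we get $\Lambda_k\le2C9^k$, and hence \eqref{nine}.

By \eqref{nine}, the estimate of Lemma~\ref{l:normal} for $u_\eps=R_\lambda f_\eps$ is uniform in $\eps$. For fixed $g$ the cut-off equals one when $\eps$ is small. The last assertion now follows by dominated convergence in $q$.
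\end{proof}

\section{The measure of gaps}\label{s:gap}

In this section $X$ is an arbitrary solution with data $(g,\xi)$.

\subsection{Necessity of the integrability condition}

\begin{proposition}\label{p:nec}
Let $X$ be a solution up to a stopping time $\tau>0$. Then $\int_0^{t\wedge\tau}\sharp X_s\,ds<\infty$ a.s.\ for every $t$, and $J(g)+J(\xi)<\infty$.
\end{proposition}

\begin{proof}
Let $(h_i)$ be an orthonormal basis and $\tau_R$ the exit time from $B_R$, where $R>\|g\|_2$. It\^o's formula for $\sum_{i\le n}\langle X,h_i\rangle^2$ gives
\[
\E\int_0^{t\wedge\tau\wedge\tau_R}\sum_{i\le n}\|\pr_{X_s}h_i\|_2^2\,ds\le R^2+tR\|\xi\|_2 .
\]
Letting $n\to\infty$ proves the first claim.

Let $\omega_n$ agree with $\omega$ on $[\frac1n,1-\frac1n]\cup\{0,1\}$ and be linear on the two remaining intervals. These functions are concave and Lipschitz, and they increase to $\omega$. By concavity, an increment of $\omega_n$ over an interval of length $m$ is at most $\max(\omega_n(m),\omega_n(1-m))\le\sqrt m$ in modulus. Hence $h=-\omega_n'$ satisfies $\|\pr_fh\|_2^2\le\sharp f$ for all $f\in\Li$.

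Choose $t>0$ such that $\{t<\tau,\ \sharp X_t<\infty\}$ has positive probability. On this event
\[
\int\omega_n\,dg+\frac t2\int\omega_n\,d\xi
=\langle X_t,\pr_{X_t}h\rangle-M_t^h+\frac12\int_0^t\langle\xi,\pr_{X_s}h\rangle ds .
\]
The quadratic variation of $M^h$ is at most $\int_0^{t\wedge\tau}\sharp X_s\,ds$. So the right hand side is bounded in probability, uniformly in $n$. The left hand side is deterministic and increases to $J(g)+\frac t2J(\xi)$.
\end{proof}

\subsection{Number of particles}
From now on $J(g)+J(\xi)<\infty$. We set $K_t=\kappa_{X_t}$ and $\beta_t=\frac12\kappa_{\pr_{X_t}\xi}$. If $X_t\in\St$, which is the case for a.e.\ $t$, then $\beta_t$ is carried by $V(X_t)$ and has mass at most $a$, by Lemma~\ref{l:proj}.

\begin{lemma}\label{l:gap}
Let $A$ be a relatively compact Borel subset of $(0,1)$. Almost surely, for all $t\ge0$,
\begin{equation}\label{gap}
K_t(A)=\kappa_g(A)-\int_0^t\langle\nabla_{X_s}(\omega\I_A),dW_s\rangle+t\nu(A)-\int_0^t\beta_s(A)ds,
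\end{equation}
and the stochastic integral is a square integrable martingale.
\end{lemma}

This is a monotone class argument, which we postpone to the appendix. By optional stopping, the maximal inequality and monotone convergence, we obtain for every Borel set $A$ and stopping times $\sigma\le\tau\le T$
\begin{equation}\label{super}
\E[K_\tau(A)|\F_\sigma]\le K_\sigma(A)+T\nu(A),\qquad
\p\Big\{\sup_{t\le T}K_t(A)>x\Big\}\le\frac{\kappa_g(A)+T\nu(A)}x.
\end{equation}

Let $N_t(A)$ be the number of atoms of $K_t|_A$ if this measure is a finite sum of atoms, and $\infty$ otherwise. Comparison of a single gap with Brownian motion was used in \cite{K17,K23}. Lemma~\ref{l:cov} allows us to multiply such bounds.

\begin{proposition}\label{p:poi}
Let $A$ be Borel, $t>0$, $z\ge0$ and $b=\kappa_g(A)/\sqrt t+2\nu(A)\sqrt t$. Then
\begin{align}
\E(1+z)^{N_t(A)}&\le e^{zb},\label{poi1}\\
\E\big[K_t(A)(1+z)^{N_t(A)-1}\big]&\le(\kappa_g(A)+t\nu(A))\,e^{zb}.\label{poi2}
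\end{align}
\end{proposition}

\begin{proof}
Let $A_j=A\cap[j2^{-m},(j+1)2^{-m})$ for $1\le j\le2^m-2$. Let $p(t,y)$ be the probability that a centred Gaussian variable of variance $t$ lies in $[-y,y]$. Then
\[
\partial_tp=\tfrac12\partial_y^2p\le0,\qquad\partial_y^2p(t,0)=0,\qquad0\le\partial_yp\le t^{-1/2}.
\]
For $s<t$ and $y\ge0$ put
\[
\psi_j(s,y)=1+z\big(p(t-s,y)+2\nu(A_j)\sqrt{t-s}\big),\qquad
\tilde\psi_j(s,y)=y+\nu(A_j)(t-s).
\]
Both functions are non negative and non decreasing in $y$, and both satisfy
\[
\partial_s\psi+\tfrac\gamma2\partial_y^2\psi+\nu(A_j)\partial_y\psi\le0\quad\text{whenever }\gamma\ge\I_{\{y>0\}}.
\]
We apply It\^o's formula to
\begin{equation}\label{prod}
\Psi_s=\prod_j\psi_j(s,K_s(A_j)),\qquad s<t.
\end{equation}
By \eqref{gap} and Lemma~\ref{l:cov}, the drift of each factor and all mixed second order terms are non positive. So $\Psi$ is a non negative supermartingale, with $\Psi_0\le e^{zb}$. Let $n_m$ be the number of $j$ with $K_t(A_j)>0$. Fatou's lemma for $s\uparrow t$ gives $\E(1+z)^{n_m}\le e^{zb}$. Since $n_m\uparrow N_t(A)$, this proves \eqref{poi1}.

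For \eqref{poi2} we replace the $j$-th factor by $\tilde\psi_j$, argue in the same way, and sum over $j$ before letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} b)]
The moment bound is \eqref{poi1} for $A=(0,1)$. For the other claim fix $0<t_0<T$, let $n$ be large and put $\delta=400^{-n}$. For $t\in\delta\N\cap[t_0,T+1]$ we use \eqref{prod} with $A=(0,1)$ and $1+z/2=800$. If $s\in I_t:=[t-2\delta,t-\delta]$, then by concavity $p(t-s,y)\ge p(2\delta,y)\ge\frac12\min(1,y/\sqrt\delta)$. Since $1+zx/2\ge800^x$ for $x\in[0,1]$, we get
\[
\Psi_s\ge800^{Q^m_s},\qquad Q_s^m:=\sum_j\min\big(1,K_s(A_j)/\sqrt\delta\big).
\]
The quantity $Q^m_s$ increases with $m$. So the maximal inequality yields
\[
\p\Big\{\sup_{s\in I_t}\sup_mQ_s^m>n\Big\}\le C\,800^{-n},
\]
with $C$ independent of $n$ and $t$. There are at most $(T+1)400^n$ values of $t$. By the Borel--Cantelli lemma, a.s.\ $\sup_mQ^m_s\le n$ for all $s\in[t_0,T]$ and all large $n$.

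For such $s$ and $n$, the set $V$ of atoms of $K_s$ of mass at least $\sqrt\delta$ has at most $n$ points. If $F\subset V^c$ is compact and $m$ is large, every $A_j$ meeting $F$ has mass less than $\sqrt\delta$, so $K_s(F)\le n\sqrt\delta$. Hence $r_n(X_s)\le n20^{-n}$, and $X_s\in\G$.
\end{proof}

\section{Existence of solutions}\label{s:ex}

We use the theorem of Konarovskyi \cite[Section~1.1]{K23} that a solution exists if $\xi$ is bounded and $g\in L_{2+\delta}$ for some $\delta>0$. The identification of the limit in the next proof follows an idea of the same paper.

\begin{proposition}\label{p:stab}
Let $g_n\to g$ and $\xi_n\to\xi$ in $\Li$, and let the measures $\kappa_{g_n}+\kappa_{\xi_n}$ be bounded and tight on $(0,1)$. If $X^n$ is a solution with data $(g_n,\xi_n)$, then $(X^n)$ is tight in $C([0,\infty),\Li)$, and every limit is a solution with data $(g,\xi)$.
\end{proposition}

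\begin{proof}
By \eqref{bdg} and \eqref{super} we can choose $R$ and compact sets $F_j\subset(0,1)$ such that, with probability close to one uniformly in $n$, the process $X^n$ stays until time $T$ in
\[
\{f\in\Li:\ |\bar f|+J(f)\le R,\ \ \kappa_f(F_j^c)\le2^{-j}\text{ for all }j\}.
\]
This set is relatively compact by \eqref{repr}, since each $\{e_q:q\in F_j\}$ is compact. The real processes $\langle X^n,h\rangle$ have uniformly bounded drifts and diffusion rates. Tightness follows.

We may now assume that $X^n\to X$ a.s. Write $P_s^n=\pr_{X_s^n}$. For bounded Lipschitz $\psi$ we have $\|(1-P_s^n)\psi(X_s)\|_2\le\|\psi(X_s)-\psi(X_s^n)\|_2\to0$. Thus $P_s^nh\to h$ for all $h\in L_2(X_s)$.

Let $\varphi\ge0$ be a tent function of height one with rational nodes in $(0,1)$, and put $Y^n_s=\int\varphi\,dX^n_s\ge0$. We apply It\^o's formula to $G(Y^n)$, where $G''(y)=e^{-y/\eps}$ and $G(0)=G'(0)=0$. As $|G'|\le\eps$, this gives
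\[
\E\int_0^Te^{-Y_s^n/\eps}\|P_s^n\varphi'\|_2^2\,ds\le C\eps .
\]
Letting $n\to\infty$ and then $\eps\to0$, we find
\[
\E\int_0^T\I_{\{\int\varphi\,dX_s=0\}}\|P_s^n\varphi'\|_2^2\,ds\to0.
\]
The derivatives of those $\varphi$ for which $\int\varphi\,dX_s=0$ span a dense subspace of $L_2(X_s)^\perp$. So, along a subsequence, $P^n_s\to\pr_{X_s}$ strongly, $ds\otimes\p$-a.e. By bounded convergence, the drifts and quadratic variations of $\langle X^n,h\rangle$ converge to the required expressions. The martingale properties pass to the limit by \eqref{bdg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} a)]
Necessity is Proposition~\ref{p:nec}. For sufficiency, truncate $g$ and $\xi$ at the levels $\pm n$. The truncations satisfy $\kappa_{g_n}\le\kappa_g$ and $\kappa_{\xi_n}\le\kappa_\xi$, so Proposition~\ref{p:stab} applies.
\end{proof}

\section{Uniqueness in law}\label{s:un}

We fix $\lambda$ and $f$ as in Proposition~\ref{p:res}. The functions $u_\eps$ are not smooth on $L_2$, so we compute the derivative of $\E u_\eps(X_t)$ directly.

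\subsection{Comparison with the coalescing system}
Let $X$ be a solution started from $g$, let $V$ be a set of $k$ atoms of $\kappa_g$, and let $0<\delta\le1$. For $q\in V$ let $\sigma_q>0$ be the first zero of the continuous process $K_t(\{q\})$. We set
\[
\sigma=\min_{q\in V}\sigma_q,\qquad V_t=\{q\in V:\sigma_q>t\},\qquad
\hat X_t=\pr_{V_t}X_t,\qquad Z_t=K_t(V_t^c).
\]
Let $\tau_1\le\dots\le\tau_k$ be the $\sigma_q$ in increasing order, $\tau_0=0$ and $\tau_{k+1}=\infty$. We have $Z_t-K_t(V^c)=\sum_{q\in V}K_t(\{q\})\I_{\{\sigma_q\le t\}}$. Therefore \eqref{super} gives, for every stopping time $\tau\le\delta$,
\begin{equation}\label{Z}
\E K_\tau(V^c)\le\kappa_g(V^c)+a\delta,\qquad
\E[Z_\tau-K_\tau(V^c)]\le a\delta\,\p\{\sigma\le\delta\}.
\end{equation}

\begin{lemma}\label{l:comp}
The function $u=u_\eps$ satisfies
\begin{multline}\label{comp}
\Big|\E\Big[e^{-\lambda\delta}u(\pr_VX_\delta)+\int_0^\delta e^{-\lambda s}f_\eps(\hat X_s)ds\Big]-u(\pr_Vg)\Big|\\
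\le2\Lambda_k(u)\sum_{i=1}^{k+1}\E[Z_{\tau_i\wedge\delta};\,\sigma\le\delta].
\end{multline}
Moreover, with $r=\kappa_g(V^c)$ and $C$ depending only on $\lambda$ and $a$,
\begin{equation}\label{crude}
|\E u(X_\delta)-u(\pr_Vg)|\le C(k+1)9^k(r+\delta)\exp(8r/\sqrt\delta).
\end{equation}
\end{lemma}

\begin{proof}
On $[\tau_i,\tau_{i+1})$ the set $V'=V_t$ is constant and consists of jumps of $X_t$. Thus $\pr_{V'}\pr_{X_t}=\pr_{V'}$, and \eqref{sde} gives $d(\pr_{V'}X_t)=\pr_{V'}dW_t$, without drift. By Lemma~\ref{l:proj}~(i), this Brownian motion stays in $\St_{V'}^\circ$ before $\tau_{i+1}$. So \eqref{dynkin} applies on each of these intervals, stopped at $\delta$.

When we add the resulting identities, errors arise only from changing the projection at the times $\tau_i\le\delta$ and from replacing $\hat X_\delta$ by $\pr_VX_\delta$. None of them occurs unless $\sigma\le\delta$. By Lemma~\ref{l:proj}~(ii), each is bounded by $2\Lambda_k(u)Z$, evaluated at the time in question. This proves \eqref{comp}.

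Lemma~\ref{l:proj}~(ii) and \eqref{nine} also give
\begin{equation}\label{last}
|u(X_\delta)-u(\pr_VX_\delta)|\le C9^{k+N_\delta(V^c)}K_\delta(V^c).
\end{equation}
We estimate the expectation by \eqref{poi2} with $z=8$. Together with \eqref{comp}, \eqref{Z} and \eqref{nine}, this yields \eqref{crude}.
\end{proof}

\subsection{The generator at a step function}

\begin{lemma}\label{l:gen}
Let $g\in\St$, $\eps>0$ and $u=u_\eps$. Every solution started from $g$ satisfies
\[
\lim_{\delta\downarrow0}\frac{\E u(X_\delta)-u(g)}\delta=(\lambda u-f_\eps+\A u)(g).
\]
\end{lemma}

\begin{proof}
We take $V=V(g)$, so that $\kappa_g(V^c)=0$. Constants may now depend on $g$ and $\eps$. The letter $\tau$ denotes a stopping time with $\tau\le\delta$, which may depend on $\delta$.

\textit{Step I.} We claim that for any events $\Omega_\delta$
\begin{equation}\label{ui}
\p(\Omega_\delta)=O(\delta)\quad\text{implies}\quad\E[K_\tau(V^c);\Omega_\delta]=o(\delta).
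\end{equation}
Given $\gamma>0$, choose a compact $F\subset V^c$ with $\nu(V^c\setminus F)\le\gamma$. By \eqref{super}, the set $V^c\setminus F$ contributes at most $\gamma\delta$. Take a smooth $\chi\ge\I_F$ with compact support in $V^c$. Then $K_\tau(F)\le-\langle\chi',X_\tau-g\rangle$. By \eqref{bdg} and H\"older's inequality, $F$ contributes $O(\delta^{1/2}\delta^{3/4})$. This proves \eqref{ui}.

For fixed $\gamma>0$ the event
\[
G_\tau=\{\|\pr_VX_\tau-g\|_2\le\gamma,\ K_\tau(V^c)\le\gamma\}
\]
has probability $1-O(\delta)$, by \eqref{bdg} and \eqref{Z}. If $\sigma\le\delta$, then Lemma~\ref{l:proj}~(i) gives $y_q(\pr_VX_\sigma)\le K_\sigma(V^c)$ for some $q\in V$. For small $\gamma$ this is impossible on $G_{\sigma\wedge\delta}$. Hence $\p\{\sigma\le\delta\}=O(\delta)$.

By \eqref{ui} and \eqref{Z}, the right hand side of \eqref{comp} is therefore $o(\delta)$. Moreover, $f_\eps$ is bounded, and $f_\eps(\hat X_s)\to f_\eps(g)$ a.s.\ as $s\downarrow0$. Thus
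\begin{equation}\label{tang}
\E u(\pr_VX_\delta)=u(g)+\delta(\lambda u-f_\eps)(g)+o(\delta).
\end{equation}

\textit{Step II.} Let $N=N_\delta(V^c)$ and
\[
\Theta=u(X_\delta)-u(\pr_VX_\delta)-\int_{V^c}\partial_qu(g)K_\delta(dq).
\]
We show that $\E|\Theta|=o(\delta)$. By \eqref{last}, $|\Theta|\le C9^NK_\delta(V^c)$, which vanishes if $N=0$.

If $N\ge2$ and $9\sqrt\delta\le1$, then $9^{N-1}\le9\sqrt\delta\,(\delta^{-1/2})^{N-1}$. So \eqref{poi2} with $1+z=\delta^{-1/2}$ gives $\E[|\Theta|;N\ge2]=O(\delta^{3/2})$. The event $\{N=1\}\setminus G_\delta$ contributes $o(\delta)$, by \eqref{ui}.

On $\{N=1\}\cap G_\delta$ we have $K_\delta|_{V^c}=y\delta_q$ and $X_\delta=\pr_VX_\delta+yn_q$ for some $q$ and $y\le\gamma$. Hence $|\Theta|\le\int_{V^c}\phi_\gamma\,dK_\delta$ on this event, where
\[
\phi_\gamma(q)=\sup\Big\{\Big|\frac{u(g'+yn_q)-u(g')}y-\partial_qu(g)\Big|:\ g'\in H_V,\ \|g'-g\|_2\le\gamma,\ 0<y\le\gamma\Big\}.
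\]
If $\gamma$ is small, depending only on $g$, all these arguments lie in $\St$. By continuity the supremum can be taken over a countable set, so $\phi_\gamma$ is Borel. It is bounded by $4\Lambda_{k+1}(u)$ and tends to zero pointwise as $\gamma\to0$, by Lemma~\ref{l:normal}. By \eqref{super},
\[
\limsup_{\delta\downarrow0}\delta^{-1}\E|\Theta|\le\int_{V^c}\phi_\gamma\,d\nu,
\]
and the right hand side tends to zero with $\gamma$.

\textit{Step III.} By \eqref{gap}, the measure $\delta\nu-\E K_\delta$ on $V^c$ is non negative. Its mass is
\[
\E\int_0^\delta\beta_s(V^c)ds\le a\int_0^\delta\p\{N_s(V^c)\ge1\}ds=O(\delta^{3/2}),
\]
where we used \eqref{poi1}. Hence $\E\int_{V^c}\partial_qu(g)K_\delta(dq)=\delta\A u(g)+o(\delta)$. Together with \eqref{tang} and Step II, this proves the lemma.
\end{proof}

\subsection{Identification of the law}

\begin{proof}[Proof of Theorem~\ref{main2} c)]
Let first $g\in\St$ and put $m(t)=\E u_\eps(X_t)$. By \eqref{poi1} for $A=V(g)^c$,
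\begin{equation}\label{ten}
\E10^{\sharp X_t}\le10^{\sharp g}e^{18a\sqrt t}.
\end{equation}
We condition on $\F_t$ and apply \eqref{crude} with $V=V(X_t)$ and $r=0$. This gives
\[
\big|\E[u_\eps(X_{t+\delta})|\F_t]-u_\eps(X_t)\big|\le C10^{\sharp X_t}\delta .
\]
So $m$ is locally Lipschitz. By Lemma~\ref{l:gen} and dominated convergence, its right derivative is $\E(\lambda u_\eps-f_\eps+\A u_\eps)(X_t)$. Integrating the derivative of $e^{-\lambda t}m(t)$, we get
\[
u_\eps(g)=\E\int_0^\infty e^{-\lambda t}\big(f+\A_\eps u_\eps-\A u_\eps\big)(X_t)\,dt .
\]
Proposition~\ref{p:res} and \eqref{ten} allow us to let $\eps\to0$. Thus $u_0(g)=\lim_{\eps\to0}u_\eps(g)$ exists for each $g\in\St$, and every solution started from $g$ satisfies
\begin{equation}\label{lapl}
\E\int_0^\infty e^{-\lambda t}f(X_t)\,dt=u_0(g).
\end{equation}

Now let $g\in\G$, and let $n\to\infty$ along a sequence with $10^nr_n(g)\to0$. Let $V^n$ consist of the $n$ largest atoms of $\kappa_g$, or of all atoms if there are fewer, and put $\delta_n=100^{-n}$. The constant in \eqref{crude} does not depend on $\eps$. Hence, for large $n$,
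\[
|\E u_0(X_{\delta_n})-u_0(\pr_{V^n}g)|\le C(n+1)(9/10)^n .
\]
Since $X_{\delta_n}\in\St$ a.s., \eqref{lapl} gives $\E u_0(X_{\delta_n})=\E\int_0^\infty e^{-\lambda t}f(X_{\delta_n+t})dt$. Therefore
\[
\E\int_0^\infty e^{-\lambda t}f(X_t)\,dt=\lim_nu_0(\pr_{V^n}g),
\]
and the right hand side does not depend on the solution.

As $\lambda$ and $f$ are arbitrary and the paths are continuous, the law of each $X_t$ is determined by $g$. Solutions started in $\G$ stay there by part b), and their conditional laws after a stopping time are again laws of solutions. The standard argument for martingale problems \cite[Section~4.4]{EK} now gives uniqueness of the finite dimensional distributions, measurability in $g$ and the strong Markov property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} d)]
The measures $\kappa_g$ with $|g|\le R$ are bounded and tight, because $\omega$ vanishes at $0$ and $1$. Consider the set of those $g$ for which the solution laws have Prokhorov diameter at least $1/n$. It is closed by Proposition~\ref{p:stab}, and it contains no step function by c). So its complement is open and dense. We intersect these complements over $n$.
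\end{proof}

\section{The Dirichlet form and its intrinsic metric}\label{s:df}

\subsection{The measure \texorpdfstring{$\Xi$}{Xi} and closability}
Let $c_V=\prod_i(q_{i+1}-q_i)$. Then $\sqrt{c_V}\lambda_V$ is the Euclidean volume of $H_V$, restricted to $\St_V$. Inserting a point $q$ between neighbours $p<p'$ multiplies $c_V$ by $(q-p)(p'-q)/(p'-p)\le\omega(q)^2$. Hence $\sqrt{c_V}\le\prod_{q\in V}\omega(q)$, with equality if $|V|=1$. It follows that
\begin{equation}\label{vol}
\Xi(B_R\cap\{\sharp g=k+1\})\le\frac{(2R)^{k+1}J(\xi)^k}{k!},\qquad
\Xi(B_R\cap\{\sharp g=2\})=\frac{\pi R^2}2J(\xi).
\end{equation}
The equality and Proposition~\ref{p:nec} prove the last assertion of Theorem~\ref{main}.

From now on $J(\xi)<\infty$. Then all powers of $\sharp g$ are $\Xi$-integrable on balls. So for $U\in\FC$ the function
\[
LU(g)=\tfrac12\tr\big(\pr_g\nabla^2U(g)\big)+\tfrac12\langle\nabla U(g),\xi-\pr_g\xi\rangle
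\]
belongs to $L_2(\Xi)$. For bounded $\xi$ it is proved in \cite[Proposition~4.7 and Theorem~5.6]{KR} that
\begin{equation}\label{ibp}
\supp\Xi=\Li(\xi),\qquad\e(U,U')=-\int U'\,LU\,d\Xi,\quad U,U'\in\FC.
\end{equation}

\begin{proposition}
Both statements in \eqref{ibp} hold whenever $J(\xi)<\infty$. The form $(\e,\FC)$ is closable, and its closure $(\e,\Dom)$ is a local Dirichlet form.
\end{proposition}

\begin{proof}
Let $\xi_n$ be the truncation of $\xi$ at $\pm n$. The corresponding measures $\Xi^n$ have densities with respect to $\Xi$ which increase to one. Since $\xi_n\to\xi$ in $L_2$, the integration by parts formula passes to the limit by \eqref{vol}. The support of $\Xi$ is the closure of $\bigcup_n\Li(\xi_n)$. This is $\Li(\xi)$, because $\pr_{\xi_n}g\to g$ for $g\in\Li(\xi)$.

The algebra $\FC$ is dense in $L_2(\Xi)$ by a monotone class argument, and \eqref{ibp} implies closability \cite[Proposition~I.3.3]{MR}. As in \cite[Section~5.3]{KR}, polynomial approximation on $\FC$ and passage to the closure give the chain rule $\D F(U)=F'(U)\D U$ for $U\in\Dom$ and $F\in C_b^1(\R)$ with $F(0)=0$. This yields the Markov property. It also shows that $\D U=0$ a.e.\ on $\{U=0\}$, whence the form is local.
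\end{proof}

\subsection{Quasi-regularity}
Let $\chi_R\in\FC$ satisfy $0\le\chi_R\le1$ and $\chi_R=1$ on $B_R$.

\begin{lemma}\label{l:rad}
If $\Phi$ is $1$-Lipschitz on $L_2$ and $|\Phi|\le M$, then $\chi_R\Phi\in\Dom$ and $\|\D(\chi_R\Phi)\|_2\le\chi_R+M\|\D\chi_R\|_2$ a.e.
\end{lemma}

\begin{proof}
Composing with finite dimensional projections and mollifying, we get smooth $1$-Lipschitz cylinder functions $\Phi_n\to\Phi$ with $|\Phi_n|\le M$. The functions $\chi_R\Phi_n\in\FC$ satisfy the stated bound and converge in $L_2(\Xi)$. By \cite[Lemma~I.2.12]{MR}, the Ces\`aro means of a subsequence converge in $\Dom$.
\end{proof}

\begin{proposition}
The form $(\e,\Dom)$ is quasi-regular on $\Li(\xi)$.
\end{proposition}

\begin{proof}
The core $\FC$ consists of continuous functions and contains a countable family which separates points. It remains to find a nest of compact sets. We use the argument of R\"ockner and Schmuland \cite{RS}.

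Let $(g_j)$ be dense in $\Li(\xi)$ and put $\Phi_n(g)=1\wedge\min_{j\le n}\|g-g_j\|_2$. For each $R\in\N$ the functions $\chi_R\Phi_n$ decrease to zero, and they are bounded in $\Dom$ by Lemma~\ref{l:rad}. So the Ces\`aro means of a subsequence tend to zero in $\Dom$. By \cite[Proposition~III.3.5]{MR} and monotonicity, $\chi_R\Phi_n\to0$ uniformly on each member of some nest. The closed balls also form a nest, since elements of $\FC$ have bounded support. Passing to a common refinement of these countably many nests, we obtain a nest of bounded closed sets on which $\Phi_n\to0$ uniformly. These sets are totally bounded, hence compact.
\end{proof}

\subsection{Varadhan's formula}
We follow the route of \cite[Section~7]{KR}; see \cite{DSS} for a general theory. Let $\Dom_0$ be the set of bounded functions which agree on each ball $B_R$ with some $U\in\Dom$ such that $\|\D U\|_2\le1$ a.e.\ on $B_R$. Let $T_t$ be the semigroup of the form. The theorem of Ariyoshi and Hino \cite[Theorem~2.7]{AH} for local Dirichlet forms, applied with the nest of balls, states that
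\begin{equation}\label{ah}
\lim_{t\to0}t\ln\int_AT_t\I_B\,d\Xi=-\frac{d_\e^2(A,B)}2,\qquad
d_\e(A,B)=\sup_{U\in\Dom_0}\Big(\essinf_AU-\esssup_BU\Big),
\end{equation}
for all sets $A,B$ of finite positive measure.

\begin{proposition}\label{p:var}
For all such sets, $d_\e(A,B)=d_{\mathcal W}(A,B)$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the minimum of $d_{\mathcal W}(A,B)$ and the distance to $\supp(\Xi|_B)$. Then $\Phi\in\Dom_0$ by Lemma~\ref{l:rad}. Since $\Phi=0$ a.e.\ on $B$ and $\Phi=d_{\mathcal W}(A,B)$ a.e.\ on $A$, we get $d_\e\ge d_{\mathcal W}$.

For the converse, let $U\in\Dom$ with $\|\D U\|_2\le1$ a.e.\ on $B_R$. It suffices to prove that
\begin{equation}\label{sl}
|U(g)-U(g')|\le\|g-g'\|_2\quad\text{for $\Xi\otimes\Xi$-a.e.\ }(g,g')\in B_R\times B_R.
\end{equation}
Take $U_n\in\FC$ whose distances to $U$ in $\Dom$ are summable. Call $V$ good if $U_n$ converges in the Sobolev space $H^{1,2}(\St_V^\circ)$, the limit $U_V$ equals $U$ a.e., and its gradient has norm at most one a.e.\ on $\St_V^\circ\cap B_R$. By Fubini's theorem, $(d\xi)^{\otimes k}$-a.e.\ set of $k$ points is good, for each $k$.

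For good $V$, the function $U_V$ has a $1$-Lipschitz version on the convex set $\St_V\cap B_R$. If $V\setminus\{q\}$ is good too, continuity of the trace operator shows that this version extends $U_{V\setminus\{q\}}$. For a.e.\ pair $(V,V')$ all subsets of $V\cup V'$ are good, since each of them is obtained by selecting some of the coordinates. In this case $U_V$ and $U_{V'}$ are restrictions of the one $1$-Lipschitz function $U_{V\cup V'}$. This proves \eqref{sl}.
\end{proof}

\section{The reversible particle system}\label{s:proc}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite[Theorems~IV.3.5 and V.1.11]{MR} there is a diffusion $X$, with life time $\zeta$, which is properly associated with $(\e,\Dom)$. For $U\in\FC$, extended by zero to the cemetery, the process $U(X_t)-\int_0^tLU(X_s)ds$ is a martingale for quasi-every starting point $g$ \cite[Theorem~3.4]{AR}. We need only countably many $U$, so the exceptional set can be fixed.

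\textit{Step I: conservativeness.} Let $R>\|g\|_2$ be an integer and let $\tau_R\le\zeta$ be the exit time from $B_R$. Since $L\chi_R=0$ on $B_R$, the process $\chi_R(X_{t\wedge\tau_R})$ is a martingale. It starts at its maximal value one and so is constant. Hence $\tau_R<\zeta$ and $\|X_{\tau_R}\|_2=R$ whenever $\tau_R<\infty$.

Taking $U=\chi_R\langle\cdot,h\rangle$ and $U=\chi_R\langle\cdot,h\rangle^2$, with $h$ in a countable dense set, we see that $X$ solves \eqref{sde} up to $\tau_R$. So $J(g)<\infty$, by Proposition~\ref{p:nec}. With $\omega_n$ as in the proof of that proposition, the drift of $\int\omega_n\,dX_t$ is at most $a$. Thus $\E J(X_{t\wedge\tau_R})\le J(g)+at$. The mean $\bar X$ is a Brownian motion up to $\tau_R$, so \eqref{repr} gives
\[
R\,\p\{\tau_R\le t\}\le|\bar g|+\sqrt t+J(g)+at .
\]
Letting $R\to\infty$, we conclude that for quasi-every $g$ the life time is infinite and $X$ is a global solution.

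\textit{Step II: identification.} By Theorem~\ref{main2}~b), the process does not visit $\Li(\xi)\setminus\G$ at positive times. This set is therefore exceptional \cite[Theorem~IV.5.29]{MR}. By Theorem~\ref{main2}~c), for quasi-every $g$ the law of $X$ is the unique solution law $\p_g$.

Let $g\in\G\cap\Li(\xi)$, and let $I$ be an open interval on which $\xi$ is constant. Then $\kappa_g(I)=\nu(I)=0$, so $\p_g$-a.s.\ $K_t(I)=0$ for all $t$, by \eqref{super}. Hence the solution never leaves $\G\cap\Li(\xi)$, and the laws $\p_g$ form the required version.

Properties i) and iii) now follow from Theorem~\ref{main2}, and iv) follows from \eqref{ah} and Proposition~\ref{p:var}. Property ii) holds for every solution, as we check in the appendix.
\end{proof}

\appendix
\section{Proofs of auxiliary statements}

\subsection{Proof of Lemma~\ref{l:gap}}
Fix an open interval $I$ with closure in $(0,1)$. Consider the bounded Borel functions $\varphi$ vanishing outside $I$ for which, a.s.\ for all $t$,
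\[
\int\varphi\,dX_t=\int\varphi\,dg-\int_0^t\langle\nabla_{X_s}\varphi,dW_s\rangle+\frac12\int_0^t\!\!\int\varphi\,d(\xi-\pr_{X_s}\xi)\,ds,
\]
with a square integrable martingale part. They form a vector space. It contains the smooth functions with compact support in $I$, because $X_s\in\St$ for a.e.\ $s$.

Let $\varphi_n$ belong to this space and converge boundedly and pointwise to $\varphi$. The mass of $I$ under $d(\pr_{X_s}\xi)$ is bounded by a constant, and its mass under $dX_t$ is square integrable by \eqref{bdg}. So all terms other than the stochastic integral converge, both pathwise for every $t$ and in mean square. Hence $\nabla_{X_s}\varphi_n$ is a Cauchy sequence in $L_2(ds\otimes\p;L_2)$ on bounded time intervals. Its pointwise limit is $\nabla_{X_s}\varphi$, which depends on finitely many values of $\varphi$. By Doob's inequality the stochastic integrals converge locally uniformly along a subsequence, and the identity holds for $\varphi$. The monotone class theorem shows that it holds for all bounded Borel $\varphi$ vanishing outside $I$. We take $\varphi=\omega\I_A$. \qed

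\subsection{Proof of property ii)}
Let $Q_n=\pr_V$, where $V$ is the set of dyadic points of order $n$. We apply It\^o's formula to the cylinder function $\Phi_n(g)=\int_0^1f(Q_ng(u))du$. As $n\to\infty$, we have $\Phi_n(g)\to\int_0^1f(g(u))du$, and the gradient $f'(Q_ng)$ converges boundedly in $L_2$ to $f'(g)$. The limit lies in $L_2(g)$ and so is orthogonal to $\xi-\pr_g\xi$. If $g\in\St$ takes the value $x_I$ on its interval of constancy $I$, then
\[
\tr\big(\pr_g\nabla^2\Phi_n(g)\big)=\sum_I\frac1{|I|}\int_0^1f''(Q_ng)(Q_n\I_I)^2du\to\sum_If''(x_I).
\]
These traces are bounded by $\|f''\|_\infty\sharp g$. Since $\int_0^t\sharp X_s\,ds<\infty$, we may pass to the limit and obtain
\[
\langle f,\mu_t\rangle=\langle f,\mu_0\rangle+\int_0^t\langle f'(X_s),dW_s\rangle+\frac12\int_0^t\sum_{x\in\supp\mu_s}f''(x)\,ds .
\]
The stochastic integral has the bounded rate $\langle(f')^2,\mu_s\rangle$, so it is a martingale. \qed

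\end{document}
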